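\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\C{\mathbb C}
\newcommand\dd{\mathsf d}
\newcommand\ep{\varepsilon}
\newcommand\Ex{\mathsf E}
\newcommand\hor{\mathfrak h}
\newcommand\im{\mathfrak i}
\newcommand\la{\lambda}
\newcommand\mm{\mathsf m}
\newcommand\osc{\operatorname{osc}}
\newcommand\uno{\mathbf 1}
\newcommand\wh{\widehat}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\begin{document}

\title[$\la$-polyharmonic functions on arbitrary trees]
{Boundary behaviour of $\la$-polyharmonic functions on arbitrary locally finite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
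\subjclass[2020]{31C20; 05C05, 60J50}
\keywords{Tree, nearest neighbour random walk, $\la$-polyharmonic functions,
Dirichlet and Riquier problems at infinity, Fatou theorem}

\begin{abstract}
Sava-Huss and Woess proved Dirichlet and Fatou theorems for $\la$-polyharmonic
functions of simple random walk on a regular tree. We prove such theorems for every
nearest neighbour random walk on every locally finite tree without leaves, and for
every complex $\la$ outside $[-\rho,\rho]$, where $\rho$ is the spectral radius.
No symmetry, degree bound or lower bound on the transition probabilities is assumed.
We also determine all polyharmonic solutions of the Dirichlet problem of any order.
For $|\la|>\rho$, we formulate a Riquier problem with at most one solution and
characterise the data for which it is solvable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The polyharmonic functions of classical analysis are the solutions of $\Delta^nf=0$.
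On a disk, the expansion of {\sc Almansi}~\cite{Al} reduces them to $n$ harmonic
functions, and hence to $n$ pieces of boundary data; see {\sc Aronszajn, Creese and
Lipkin}~\cite{ACL}. Theorems of Dirichlet, Riquier and Fatou type explain how such
data can be read off from the function near the boundary.

On a tree $T$, the Laplacian is replaced by the transition operator $P$ of a nearest
neighbour random walk, and $f:T\to\C$ is \emph{$\la$-polyharmonic of order $n$} if
$(\la I-P)^nf=0$. Boundary integral representations are known here in great
generality. They go back to {\sc Cartier}~\cite{Ca} for harmonic functions, and to
{\sc Cohen et al.}~\cite{CCGS} for polyharmonic functions on regular trees. Complex
eigenvalues on non-homogeneous trees are covered by {\sc Anantharaman and
Sabri}~\cite{AS}, by {\sc Bux, Hilgert and Weich}~\cite{BHW} and, for all orders, by
{\sc Picardello and Woess}~\cite{PiWo}.

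Convergence at the boundary for complex $\la$ has, to our knowledge, been established
only in the presence of radial symmetry. For simple random walk on a regular tree,
{\sc Kor\'anyi and Picardello}~\cite{KoPi} studied eigenfunctions divided by the
spherical function; see {\sc Rano}~\cite{Ra} for the related Hardy spaces.
{\sc Sava-Huss and Woess}~\cite{SW} introduced polyspherical functions $\Phi_n$ and
showed that, for suitable kernels $K_n$ of order $n+1$,
\begin{equation}\label{eq:intro}
\frac1{\Phi_n(x)}\int_{\partial T}K_n(x,\cdot)\,d\nu\;\longrightarrow\;
\frac{d\nu}{d\mm}(\xi)\qquad\text{as }x\to\xi .
\end{equation}
Here $\mm$ is the uniform distribution on the boundary $\partial T$, and $|\la|$
exceeds the spectral radius $\rho$. Convergence holds everywhere if $\nu$ has a
continuous density, and non-tangentially almost everywhere for any complex measure
$\nu$. (On the regular tree, the extension to $\la\notin[-\rho,\rho]$ is implicit in
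their estimates.) {\sc Picardello, Salvatori and Woess}~\cite{PSW} have since
developed the parallel theory on the hyperbolic disk, where they also treat the
endpoint of the spectrum.

In this paper we prove \eqref{eq:intro} for \emph{every} nearest neighbour random walk
on \emph{every} locally finite tree without leaves. The background is collected in
\S\ref{sec:integral}. The first difficulty is that there is then no spherical function
to divide by. For non-real $\la$, the Martin kernel has an uncontrolled phase, and its
integral against a given measure may suffer cancellation. In \S\ref{sec:spherical} we
construct a probability measure $\mm=\mm^{\la}$ on $\partial T$ for which cancellation
is bounded uniformly over the tree, see Proposition~\ref{pro:key}. In the setting of
\cite{SW} it is the uniform distribution; in general it depends on $\la$.

The main results are Theorems \ref{thm:Dir} and \ref{thm:Fat} in \S\ref{sec:DirRiq},
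which give Dirichlet and Fatou convergence. For $|\la|>\rho$ they hold for the kernels
of \cite{PiWo}, the $\la$-derivatives of the Martin kernel, and they contain the
corresponding theorems of \cite{SW}. For these kernels, the radius $\rho$ cannot be
lowered on general trees. With a second family of kernels, the theorems hold for all
$\la\in\C\setminus[-\rho,\rho]$, and this is the largest range possible for the class
of all trees. See Examples \ref{exa:Z} and \ref{exa:sharp}.

We then turn to uniqueness, which is obtained in \cite{SW} and \cite{PSW} among
$\la$-harmonic functions. Theorem~\ref{thm:Liou} bounds the order of a
$\la$-polyharmonic function in terms of its growth. It implies that the boundary values
of $f/\Phi_n$ determine $f$ up to terms of lower order, among $\la$-polyharmonic
functions of all orders. Finally, the Riquier problem as posed in those two papers has
many solutions. We prescribe instead an asymptotic expansion of $f$ with coefficients
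$g_0,\dots,g_n$. Theorem~\ref{thm:Riq} shows that there is at most one solution, and
that it exists precisely when each $g_k$ has oscillation $o(r^{-k})$ on the boundary
arcs of generation $r$. These statements go beyond \cite{SW} on the regular tree as
well.

\section{Trees and boundary integral representations}\label{sec:integral}

Let $T$ be a locally finite tree with root $o$. We write $|x|$ for the distance from
$o$ to $x$, and $x^-$ for the neighbour of $x\ne o$ which is closer to $o$. We assume
that every vertex $x$ has a \emph{successor}, that is, a vertex $y$ with $y^-=x$.
Whenever a vertex $x$ is under consideration, we write
$$
r=|x|\AND [o=x_0,x_1,\dots,x_r=x]
$$
for its distance and its geodesic from the root. The boundary $\partial T$ is the set
of geodesic rays $\xi=[o=\xi_0,\xi_1,\dots]$, and $x\wedge\xi$ is the last of the $x_j$
which lies on $\xi$. Let $T_x$ and $\partial T_x$ consist of the vertices, respectively
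rays, which are reached from $o$ through $x$. The space $\wh T=T\cup\partial T$ is
compact, and $x\to\xi$ means $|x\wedge\xi|\to\infty$. A \emph{distribution} $\nu$ is a
family of complex numbers $\nu_x=\nu(\partial T_x)$ with $\nu_x=\sum_{y^-=x}\nu_y$.
Locally constant functions can be integrated against it. A non-negative distribution
extends to a Borel measure.

Let $P=\bigl(p(x,y)\bigr)$ be a stochastic matrix with $p(x,y)>0$ exactly when $x$ and
$y$ are neighbours, and let $Pf(x)=\sum_yp(x,y)f(y)$. The walk is reversible, and $P$
is self-adjoint on the $\ell^2$-space of the reversing measure, with norm
$\rho\in(0,1]$. Put
$$
\Omega=\C\setminus[-\rho,\rho],\qquad \dd(z)=\operatorname{dist}(z,[-\rho,\rho]),
\qquad a_y=p(y^-,y)\,p(y,y^-).
$$
For $z\in\Omega$, let $G(x,y|z)$ be the matrix elements of $(zI-P)^{-1}$, and let
$F(x,y|z)=G(x,y|z)/G(y,y|z)$. The restriction $P_x$ of the matrix $P$ to $T_x$ is
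self-adjoint with norm at most $\rho$. Hence the $(x,x)$-element of $(zI-P_x)^{-1}$ is
the Stieltjes transform
$$
\zeta_x(z)=\int\frac{d\sigma_x(t)}{z-t}
$$
of a probability measure $\sigma_x$ on $[-\rho,\rho]$. We use the standard identities
\begin{equation}\label{eq:rec}
\frac1{\zeta_x(z)}=z-\sum_{y^-=x}a_y\,\zeta_y(z),\qquad G(o,o|z)=\zeta_o(z),
\end{equation}
and, for $y^-=x$,
\begin{equation}\label{eq:G}
\frac{G(y,o|z)}{G(x,o|z)}=F(y,x|z)=p(y,x)\,\zeta_y(z),\qquad
\frac{G(o,y|z)}{G(o,x|z)}=p(x,y)\,\zeta_y(z).
\end{equation}
They follow from path decomposition and reversibility for $|z|>\rho$, and extend
analytically to $\Omega$; see \cite[\S2]{PiWo} or \cite[\S2]{AS}. Since
$\sum_{y^-=x}a_y\le1$, we have
\begin{equation}\label{eq:zeta}
\bigl(|z|+1/\dd(z)\bigr)^{-1}\le|\zeta_x(z)|\le 1/\dd(z)\qquad\text{for all }x\in T.
\end{equation}
The \emph{Martin kernel}
$$
K(x,\xi|z)=\frac{F(x,x\wedge\xi|z)}{F(o,x\wedge\xi|z)}
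$$
is locally constant in $\xi$, holomorphic in $z\in\Omega$, and $z$-harmonic in $x$,
that is, annihilated by $zI-P$; see \cite[\S3]{PiWo}.

The formula of \cite{AS} and \cite{PiWo} which recovers a distribution from its
Poisson transform will be useful for arbitrary functions $f:T\to\C$. Suppressing $z$,
we define $Jf(o)=f(o)$ and
$$
Jf(x)=G(o,x)\Bigl(\frac{f(x)}{\zeta_x}-p(x,x^-)f(x^-)\Bigr),\qquad x\ne o .
$$
We also set $\gamma(x)=G(o,x)\,G(x,o)$ and, for $0\le j\le r$,
\begin{equation}\label{eq:k}
k_j(x|z)=\frac{G(x,o)\,\zeta_{x_j}}{\gamma(x_j)}
=\mathrm{const}\cdot\prod_{i=0}^{j-1}\zeta_{x_i}(z)^{-1}\prod_{i=j+1}^{r}\zeta_{x_i}(z),
\end{equation}
where by \eqref{eq:G} the constant is independent of $z$.

\begin{lem}\label{lem:J}
Let $z\in\Omega$. The map $J$ is a bijection of the space of all functions on $T$, and
\begin{gather}
f(x)=\sum_{j=0}^rk_j(x|z)\,Jf(x_j),\label{eq:Jinv}\\
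Jf(x)-\sum_{y^-=x}Jf(y)=G(o,x)\,(zI-P)f(x).\label{eq:Jdiv}
\end{gather}
For every distribution $\nu$,
\begin{equation}\label{eq:Poisson}
\int_{\partial T}K(x,\xi|z)\,d\nu(\xi)=\sum_{j=0}^rk_j(x|z)\,\nu_{x_j}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:G},
\begin{equation}\label{eq:diff}
\frac{\zeta_x}{\gamma(x)}\,Jf(x)=\frac{f(x)}{G(x,o)}-\frac{f(x^-)}{G(x^-,o)},
\end{equation}
where the last term is omitted for $x=o$. Summation along the geodesic gives
\eqref{eq:Jinv} and bijectivity. For $y^-=x$ we have
$Jf(y)=G(o,x)\bigl(p(x,y)f(y)-a_y\zeta_yf(x)\bigr)$, so that \eqref{eq:Jdiv} follows
from \eqref{eq:rec}.

Let $h=K(\cdot,\xi|z)$. If $x$ is not on $\xi$, then $h(x)=F(x,x^-)h(x^-)$, whence
$Jh(x)=0$. Since $Jh(o)=1$, \eqref{eq:Jdiv} forces $Jh=1$ along $\xi$. Thus
$K(x,\xi|z)=\sum_jk_j(x|z)\uno_{\partial T_{x_j}}(\xi)$, which is \eqref{eq:Poisson}.
\end{proof}

\section{Polyspherical functions}\label{sec:spherical}

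We now fix $\la\in\Omega$. Functions of $z$ are evaluated at $\la$ unless indicated
otherwise. The letters $c$ and $C$ denote positive constants which may depend on $\la$,
$\rho$ and the order $n$, but not on vertices or boundary points. Set
$$
e_x=\int\frac{d\sigma_x(t)}{|\la-t|^2}\AND b_x=\sum_{y^-=x}a_y\,e_y .
$$
Then
\begin{equation}\label{eq:eb}
(|\la|+1)^{-2}\le e_x\le\dd^{-2}\AND 0<b_x\le\dd^{-2}.
\end{equation}
With $\eta=\Im\la$, taking imaginary parts in the definition of $\zeta_x$ and in
\eqref{eq:rec} yields
\begin{equation}\label{eq:ward}
\Im\zeta_x=-\eta\,e_x,\qquad \Im(1/\zeta_x)=\eta\,(1+b_x),\qquad
e_x=|\zeta_x|^2(1+b_x).
\end{equation}
The third identity follows from the first two when $\eta\ne0$, and by continuity in
$\la$ when $\eta=0$.

\begin{dfn}\label{def:sph}
Let $\mm=\mm^\la$ be the Borel probability measure on $\partial T$ with $\mm_o=1$ and
$$
\mm_y=w_y\,\mm_x,\qquad w_y=a_y\,e_y/b_x\qquad(y^-=x).
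$$
The \emph{spherical function} is $\Phi(x)=\int_{\partial T}K(x,\xi|\la)\,d\mm(\xi)$.
\end{dfn}

For simple random walk on a regular tree, $a_ye_y$ does not depend on $y$. Then $\mm$
is uniform and $\Phi$ is the usual spherical function. In general $\Phi$ is not radial.
The identities \eqref{eq:ward} are familiar in spectral theory, and in \cite{AS}
imaginary parts of Green functions are used to build boundary measures for real
parameters in the absolutely continuous spectrum. Definition~\ref{def:sph} is a
relative of that construction off the spectrum.

Put
$$
\kappa(x)=\frac{\zeta_x\,\mm_x}{\gamma(x)},\qquad S(x)=\sum_{j=0}^r\kappa(x_j),
\qquad\beta(x)=\frac{\zeta_x\,S(x)}{\kappa(x)} .
$$
By \eqref{eq:Poisson},
\begin{equation}\label{eq:PhiS}
\Phi(x)=G(x,o)\,S(x)\AND\beta(x)=G(o,x)\,\Phi(x)/\mm_x .
\end{equation}
The following estimate is the basis of the paper. It says that the terms of the complex
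sum $S(x)$ grow geometrically, and that the sum is always comparable to its last term.

\begin{pro}\label{pro:key}
There are $\theta\in(0,1)$ and $\omega\in\C$ with $|\omega|=1$ such that for all
$x\in T$ and $0\le j\le r$,
$$
|\kappa(x_j)|\le C\,\theta^{r-j}\,|\kappa(x)|\AND
c\le\Re\bigl(\omega\,\beta(x)\bigr)\le|\beta(x)|\le C .
$$
In particular, $\Phi$ has no zeros.
\end{pro}

\begin{proof}
Let $y^-=x$. Since $\gamma(y)=a_y\zeta_y^2\,\gamma(x)$,
\begin{equation}\label{eq:kappa}
\frac{\kappa(y)}{\kappa(x)}=\frac{e_y}{b_x\,\zeta_x\,\zeta_y}.
\end{equation}
By \eqref{eq:zeta} and \eqref{eq:eb}, the quantity
$W(x)=|\kappa(x)|\big/\bigl(|\zeta_x|(1+b_x)\bigr)$ is comparable to $|\kappa(x)|$.
By \eqref{eq:kappa} and \eqref{eq:ward},
$$
W(y)/W(x)=(1+b_x)/b_x\ge1+\dd^2 .
$$
This proves the first estimate with $\theta=1/(1+\dd^2)$. Summing over $j$, we get
$|\beta(x)|\le C$.

From $S(y)=S(x)+\kappa(y)$ and \eqref{eq:kappa} we obtain the recursion
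\begin{equation}\label{eq:beta}
\beta(o)=\zeta_o,\qquad\beta(y)=\zeta_y+\frac{b_x\,\zeta_y^2}{e_y}\,\beta(x).
\end{equation}
If $\la$ is real, all $\zeta_x$ have the sign $\omega$ of $\la$, and by induction
$\omega\beta(x)\ge|\zeta_x|\ge c$.

Now let $\eta>0$; the case $\eta<0$ follows by conjugation. We claim that
\begin{equation}\label{eq:inv}
\beta(x)\ne0\AND\Im\bigl(1/\beta(x)\bigr)\ge\eta\,(1+b_x).
\end{equation}
For $x=o$ this is contained in \eqref{eq:ward}. Assume it for $x$, let $y^-=x$, and set
$$
\chi=\zeta_y+\frac{e_y}{b_x\,\beta(x)}.\qquad\text{Then}\qquad
\Im\chi\ge-\eta\,e_y+\eta\,e_y\,\frac{1+b_x}{b_x}=\frac{\eta\,e_y}{b_x}>0 .
$$
The recursion reads $\beta(y)=\zeta_y\chi/(\chi-\zeta_y)$. Thus $\beta(y)\neq0$ and
$$
\frac1{\beta(y)}=\frac1{\zeta_y}-\frac1\chi .
$$
As $\Im(-1/\chi)>0$, \eqref{eq:ward} gives \eqref{eq:inv} for $y$. The same formula
shows that
$$
\frac1{|\beta(y)|}\le\frac1{|\zeta_y|}+\frac{b_x}{\eta\,e_y}\le C .
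$$
Therefore $-\Im\beta=|\beta|^2\,\Im(1/\beta)\ge c$ on all of $T$, and we can take
$\omega=\im$.
\end{proof}

\begin{rem}
The proofs of our theorems use $\mm$ only through Proposition~\ref{pro:key}. They apply
to any probability measure of full support which satisfies its estimates, with
$w_y=\mm_y/\mm_{y^-}$. For instance, if $\la=1>\rho$ and
$\sup_{x\ne o}F(x,x^-|1)<1$, one may take the harmonic measure $\mm_x=J\uno(x)$.
Indeed, then $\Phi\equiv1$, and for $x\ne o$ one has
$\kappa(x)=\bigl(1-F(x,x^-)\bigr)/G(x,o)$ and
$\beta(x)=\zeta_x/\bigl(1-F(x,x^-)\bigr)$.
\end{rem}

Let $Df(x)=Jf(x)/\mm_x$ and $c_j(x)=\kappa(x_j)/S(x)$. By Proposition~\ref{pro:key},
\begin{equation}\label{eq:c}
\sum_{j=0}^rc_j(x)=1\AND|c_j(x)|\le C\,\theta^{r-j}.
\end{equation}

\begin{lem}\label{lem:D}
For any $f:T\to\C$ and $u=f/\Phi$, we have $Df(o)=u(o)$ and
\begin{gather}
u(x)=\sum_{j=0}^rc_j(x)\,Df(x_j),\label{eq:D1}\\
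|Df(x)|\le C\bigl(|u(x)|+|u(x^-)|\bigr)\qquad(x\ne o),\label{eq:D2}\\
Df(x)-\sum_{y^-=x}w_y\,Df(y)=\beta(x)\,\frac{(\la I-P)f(x)}{\Phi(x)}.\label{eq:D3}
\end{gather}
\end{lem}

\begin{proof}
In view of \eqref{eq:PhiS}, the two identities restate \eqref{eq:Jinv} and
\eqref{eq:Jdiv}. Formula \eqref{eq:diff} becomes
$\kappa(x)Df(x)=S(x)u(x)-S(x^-)u(x^-)$. Both $S(x)/\kappa(x)=\beta(x)/\zeta_x$ and
$S(x^-)/\kappa(x)=\beta(x)/\zeta_x-1$ are bounded, which gives \eqref{eq:D2}.
\end{proof}

We pass to higher orders. Since $D$ is bijective, we can define an operator $R$ by
$$
D(Rf)(x)=-\sum_{i=0}^{r-1}\beta(x_i)\,\frac{f(x_i)}{\Phi(x_i)}.
$$
By \eqref{eq:D3}, $(\la I-P)Rf=f$. By \eqref{eq:D1} and an exchange of sums,
\begin{equation}\label{eq:R}
\frac{Rf(x)}{\Phi(x)}
=-\sum_{i=0}^{r-1}\beta(x_i)\Bigl(1-\frac{S(x_i)}{S(x)}\Bigr)\frac{f(x_i)}{\Phi(x_i)},
\end{equation}
and $|S(x_i)/S(x)|\le C\theta^{r-i}$ by \eqref{eq:c}.

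\begin{dfn}\label{def:poly}
We define kernels $K_n$, $n\ge0$, and a function $\tau$ on $T$ in two cases.

\smallskip\noindent
\emph{Case} (I). Here $\la\in\Omega$ is arbitrary, and
$$
K_n(\cdot,\xi)=R^nK(\cdot,\xi|\la),\qquad\tau(x)=\beta(x).
$$
\emph{Case} (II). Here either $|\la|>\rho$, or $P$ is simple random walk on a regular
tree and $\la\in\Omega$. We set
$$
K_n(x,\xi)=\frac{(-1)^n}{n!}\,\frac{\partial^n}{\partial z^n}K(x,\xi|z)\Big|_{z=\la},
\qquad\tau(x)=-\frac{\zeta_x'(\la)}{\zeta_x(\la)}.
$$
In both cases, the transform of a distribution $\nu$ and the
\emph{$n^{\text{th}}$ polyspherical function} are
$$
\Pi_n\nu(x)=\int_{\partial T}K_n(x,\xi)\,d\nu(\xi)\AND\Phi_n=\Pi_n\mm .
$$
For $g\in L^1(\partial T,\mm)$ we write $\Pi_ng=\Pi_n(g\,\mm)$.
\end{dfn}

Note that the measure $\mm$ is not differentiated in case (II). In both cases $K_0=K$
and $(\la I-P)K_n=K_{n-1}$; in case (II), this comes from differentiating $(zI-P)K=0$,
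as in \cite{PiWo}. Hence $\Pi_n\nu$ is $\la$-polyharmonic of order $n+1$, and
\begin{equation}\label{eq:down}
(\la I-P)^n\,\Pi_n\nu=\Pi_0\nu .
\end{equation}

\begin{lem}\label{lem:tau}
In both cases $\tau$ is bounded, and there is $\omega'$ with $|\omega'|=1$ such that
$\Re\bigl(\omega'\tau(x)\bigr)\ge c$ for all $x\ne o$.
\end{lem}

\begin{proof}
Case (I) is Proposition~\ref{pro:key}. In case (II), boundedness follows from
\eqref{eq:zeta} and Cauchy's estimates. For simple random walk on a regular tree and
$x\neq o$, the function $\zeta_x(z)$ is a constant multiple of $z-s(z)$, where
$s(z)=z\sqrt{1-\rho^2/z^2}$; see \cite[\S2]{SW}. Thus $\tau(x)=1/s(\la)$ is a non-zero
constant.

Now let $P$ be arbitrary and $|\la|>\rho$. It is enough to show that the convex hull of
$\tau(T)$ has positive distance from $0$. Take finitely many vertices $v_i$ and weights
$t_i>0$ with sum $1$. Each function $z\zeta_{v_i}(z)$ is holomorphic without zeros on
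the simply connected domain $\Omega\cup\{\infty\}$ and equals $1$ at $\infty$. With the
logarithms that vanish at $\infty$, let
$$
\psi(z)=\frac1z\,\exp\sum_it_i\log\bigl(z\,\zeta_{v_i}(z)\bigr).
$$
Then $\psi(\bar z)=\overline{\psi(z)}$ and $z\psi(z)\to1$ at $\infty$. On the upper half
plane, $\arg\psi=\sum_it_i\arg\zeta_{v_i}\in(-\pi,0)$. By Nevanlinna's theorem
\cite[Ch.~3]{Ak}, a holomorphic map from the upper to the lower half plane with this
behaviour at $\infty$ is the Stieltjes transform of a probability measure $\sigma$ on
$\mathbb R$. By Stieltjes inversion, $\sigma$ is carried by $[-\rho,\rho]$.

Since $|\la|>\rho$, this segment is seen from $\la$ under an angle $\vartheta<\pi/2$.
The numbers $(\la-t)^{-2}$, $|t|\le\rho$, therefore lie in a sector of opening
$2\vartheta<\pi$. (This is classical in the study of univalence of Stieltjes
transforms, compare with {\sc Thale}~\cite{Th}.) Consequently
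$|\psi'(\la)|\ge(|\la|+\rho)^{-2}\cos\vartheta$, while $|\psi(\la)|\le1/\dd$. We
conclude that
$$
\Bigl|\sum_it_i\,\tau(v_i)\Bigr|=\Bigl|\frac{\psi'(\la)}{\psi(\la)}\Bigr|
\ge\frac{\dd\,\cos\vartheta}{(|\la|+\rho)^2}. \qedhere
$$
\end{proof}

Let $L(x)=\sum_{i=0}^{r-1}\tau(x_i)$. By Lemma~\ref{lem:tau},
\begin{equation}\label{eq:L}
|L(x)|\le C\,r\AND|L(x_j)-L(x_i)|\ge c\,(j-i)\quad\text{for }1\le i\le j\le r .
\end{equation}

\begin{pro}\label{pro:asy}
In both cases there are coefficients $c_{n,j}(x)$ such that for every distribution $\nu$,
\begin{equation}\label{eq:cn}
\frac{\Pi_n\nu(x)}{\Phi(x)}=\sum_{j=0}^rc_{n,j}(x)\,\frac{\nu_{x_j}}{\mm_{x_j}},
\end{equation}
and
\begin{equation}\label{eq:cnbound}
|c_{n,j}(x)|\le
\begin{cases}
C\,(r+1)^{n}\,\theta^{r-j}&\text{in case {\rm(II)}, or if }n=0,\\
C\,(r+1)^{n-1}&\text{in case {\rm(I)}, if }n\ge1.
\end{cases}
\end{equation}
Moreover, uniformly in $x$,
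\begin{equation}\label{eq:asy}
\frac{\Phi_n(x)}{\Phi(x)}=\frac{\bigl(-L(x)\bigr)^n}{n!}+O\bigl((r+1)^{n-1}\bigr).
\end{equation}
In particular, for all sufficiently large $|x|$,
\begin{equation}\label{eq:size}
c\,|x|^n\,|\Phi(x)|\le|\Phi_n(x)|\le C\,|x|^n\,|\Phi(x)| .
\end{equation}
\end{pro}

\begin{proof}
For $n=0$ we have $c_{0,j}=c_j$ by \eqref{eq:Poisson}, and \eqref{eq:asy} holds without
an error term. Let $n\ge1$.

In case (I), $\Pi_n\nu=R\,\Pi_{n-1}\nu$. So \eqref{eq:R} gives \eqref{eq:cn} with
$$
c_{n,j}(x)=-\sum_{i=j}^{r-1}\beta(x_i)\Bigl(1-\frac{S(x_i)}{S(x)}\Bigr)c_{n-1,j}(x_i).
$$
Thus $|c_{1,j}(x)|\le C\sum_{i\ge j}\theta^{i-j}\le C$, and \eqref{eq:cnbound} follows
by induction. If \eqref{eq:asy} holds for $n-1$, then \eqref{eq:R} yields
$$
\frac{\Phi_n(x)}{\Phi(x)}
=-\sum_{i=0}^{r-1}\beta(x_i)\,\frac{\bigl(-L(x_i)\bigr)^{n-1}}{(n-1)!}
+O\bigl((r+1)^{n-1}\bigr).
$$
For $n=1$ this is \eqref{eq:asy}. For $n\ge2$ we use $L(x_{i+1})=L(x_i)+\beta(x_i)$.
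The $i^{\text{th}}$ term, with its sign, equals
$\bigl[(-L(x_{i+1}))^n-(-L(x_i))^n\bigr]/n!$ up to $O\bigl((r+1)^{n-2}\bigr)$, and the
sum telescopes.

In case (II), we differentiate \eqref{eq:Poisson}. Since $k_j(x|\la)=c_j(x)\Phi(x)$, we
get \eqref{eq:cn} with
$$
c_{n,j}(x)=c_j(x)\,\frac{(-1)^n}{n!}\,\frac{k_j^{(n)}(x|\la)}{k_j(x|\la)} .
$$
Let $\Lambda(z)=k_j'(x|z)/k_j(x|z)$. By \eqref{eq:k}, it is a sum of $r$ terms
$\pm\zeta_{x_i}'/\zeta_{x_i}$. By \eqref{eq:zeta} and Cauchy's estimates, $\Lambda$ and
its derivatives up to order $n$ are $O(r)$ at $\la$. Also,
$$
\Lambda(\la)=\sum_{i<j}\tau(x_i)-\sum_{j<i\le r}\tau(x_i)=L(x)+O(r-j).
$$
Now $k_j^{(n)}/k_j$ equals $\Lambda^n$ plus a fixed polynomial of degree at most $n-1$
in $\Lambda,\Lambda',\dots,\Lambda^{(n-1)}$. Therefore
$$
c_{n,j}(x)=c_j(x)\Bigl(\frac{(-L(x))^n}{n!}+O\bigl((r-j+1)(r+1)^{n-1}\bigr)\Bigr).
$$
With \eqref{eq:c}, this gives \eqref{eq:cnbound} and, after summation over $j$,
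\eqref{eq:asy}. In both cases, \eqref{eq:size} follows from \eqref{eq:asy} and
\eqref{eq:L}.
\end{proof}

\section{Dirichlet, Riquier and Fatou type convergence}\label{sec:DirRiq}

We keep the general assumptions of \S\ref{sec:integral} on $T$ and $P$. Unless stated
otherwise, we are in either of the two cases of Definition~\ref{def:poly}. By
\eqref{eq:size}, we may divide by $\Phi_n$ outside a finite set.

\begin{theorem}\label{thm:Dir}
Let $n\ge0$ and $g\in\mathcal C(\partial T)$. Then $\Pi_ng$ is $\la$-polyharmonic of
order $n+1$, and
$$
\lim_{x\to\xi}\frac{\Pi_ng(x)}{\Phi_n(x)}=g(\xi)\qquad\text{for every }\xi\in\partial T .
$$
\end{theorem}

The proof reduces the question to the martingale $\nu_x/\mm_x$. For harmonic functions
on trees this is a well-established point of view, see {\sc Kor\'anyi, Picardello and
Taibleson}~\cite{KPT}.

\begin{lem}\label{lem:transfer}
Let $\nu$ be a distribution, $\xi\in\partial T$, and let $\Gamma$ be a subtree of $T$
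which contains the ray $\xi$. If $\nu_x/\mm_x\to\alpha\in\C$ as $x\to\xi$ within
$\Gamma$, then also $\Pi_n\nu(x)/\Phi_n(x)\to\alpha$ as $x\to\xi$ within $\Gamma$.
\end{lem}

\begin{proof}
For large $r$, put $t_j(x)=c_{n,j}(x)\Phi(x)/\Phi_n(x)$. By Proposition~\ref{pro:asy},
$$
\sum_{j=0}^rt_j(x)=1,\qquad\sum_{j=0}^r|t_j(x)|\le C,\qquad
|t_j(x)|\le C\bigl(\theta^{r-j}+1/r\bigr).
$$
Given $\ep>0$, choose $k$ such that $|\nu_y/\mm_y-\alpha|\le\ep$ on
$\Gamma\cap T_{\xi_k}$. If $x$ is in this set, then so are $x_k,\dots,x_r$, while
$x_j=\xi_j$ for $j<k$. Hence
$$
\Bigl|\frac{\Pi_n\nu(x)}{\Phi_n(x)}-\alpha\Bigr|
\le C\ep+C\bigl(\theta^{r-k}+1/r\bigr)\sum_{j<k}
\Bigl|\frac{\nu_{\xi_j}}{\mm_{\xi_j}}-\alpha\Bigr| ,
$$
and the last term tends to $0$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dir}]
For $\nu=g\,\mm$, the quotient $\nu_x/\mm_x$ is the mean of $g$ over $\partial T_x$. It
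tends to $g(\xi)$ as $x\to\xi$. Apply Lemma~\ref{lem:transfer} with $\Gamma=T$.
\end{proof}

For the Fatou theorem, we measure the width of a cone in terms of $\mm$.

\begin{dfn}\label{def:cone}
For $\xi\in\partial T$ and $H\ge1$, the \emph{cone} at $\xi$ with aperture $H$ is
$$
\Gamma_H(\xi)=\{x\in T:\mm_{x\wedge\xi}\le H\,\mm_x\}.
$$
\end{dfn}

This is a subtree which contains the ray $\xi$. Suppose that $p(x,y)\ge p_0>0$ for all
pairs of neighbours. Then $w_y\ge w_*=p_0^2\,\dd^2/(|\la|+1)^2$ by \eqref{eq:eb}. The
usual cone, which consists of the vertices at distance at most $k$ from the ray, is
then contained in $\Gamma_H(\xi)$ with $H=w_*^{-k}$. Thus the next theorem always gives
radial limits, and for such walks it gives non-tangential limits in the usual sense.

\begin{theorem}\label{thm:Fat}
Let $n\ge0$, let $\nu$ be a complex Borel measure on $\partial T$, and let $g$ be the
density of its absolutely continuous part with respect to $\mm$. Then for $\mm$-almost
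every $\xi\in\partial T$,
$$
\lim_{x\to\xi,\;x\in\Gamma_H(\xi)}\frac{\Pi_n\nu(x)}{\Phi_n(x)}=g(\xi)
\qquad\text{for every }H\ge1 .
$$
\end{theorem}

\begin{proof}
If $\mu$ is a finite positive measure, then $\mu_{\xi_k}/\mm_{\xi_k}$ converges
$\mm$-almost everywhere to the density of the absolutely continuous part of $\mu$. This
is the martingale differentiation theorem \cite[\S4.3]{Du}. We apply it to the total
variation measures $\mu^\alpha=|\nu-\alpha\,\mm|$, where
$\alpha\in\mathbb Q+\im\mathbb Q$. For almost every $\xi$ and all these $\alpha$, we get
$\mu^\alpha_{\xi_k}/\mm_{\xi_k}\to|g(\xi)-\alpha|$. For such $\xi$ and
$x\in\Gamma_H(\xi)$,
$$
\Bigl|\frac{\nu_x}{\mm_x}-g(\xi)\Bigr|
\le|g(\xi)-\alpha|+H\,\frac{\mu^\alpha_{x\wedge\xi}}{\mm_{x\wedge\xi}}
\;\longrightarrow\;(H+1)\,|g(\xi)-\alpha|\qquad\text{as }x\to\xi .
$$
Letting $\alpha\to g(\xi)$, we see that Lemma~\ref{lem:transfer} applies with
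$\Gamma=\Gamma_H(\xi)$.
\end{proof}

\begin{rem}
For simple random walk on a regular tree, $K(x,\xi|z)=F(z)^{\hor(x,\xi)}$, where
$\hor(x,\xi)=|x|-2|x\wedge\xi|$ and $F'/F=-1/s$. The kernel
$K\,\hor^n/\bigl(n!\,s(\la)^n\bigr)$ used in \cite{SW} is therefore the kernel $K_n$ of
case (II) plus a linear combination of $K_0,\dots,K_{n-1}$ with constant coefficients.
By \eqref{eq:size}, $\Phi_k/\Phi_n\to0$ for $k<n$. So Theorems \ref{thm:Dir} and
\ref{thm:Fat} contain the Dirichlet and Fatou theorems of \cite[\S4]{SW}.
\end{rem}

The next two examples concern the ranges of $\la$ in cases (I) and (II).

\begin{exa}\label{exa:Z}
For simple random walk on $\mathbb Z$ we have $\rho=1$. Let $\la\in[-1,1]$, and let
$\Psi$ be any $\la$-harmonic function with finitely many zeros. Then there is no
$\la$-harmonic $h$ such that $h/\Psi$ tends to $0$ at $-\infty$ and to $1$ at
$+\infty$. Indeed, for $\la=\cos\phi\in(-1,1)$, both functions are combinations of
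$\exp(\pm\im\phi x)$. So $\Psi$ is bounded, and the first condition forces $h=0$. For
$\la=\pm1$, $h/\Psi$ is a quotient of affine functions and cannot have two different
finite limits. Thus Theorem~\ref{thm:Dir} fails here at every point of $[-\rho,\rho]$,
whichever $\la$-harmonic function is used to normalise.
\end{exa}

\begin{exa}\label{exa:sharp}
We show that in case (II), the condition $|\la|>\rho$ cannot be replaced by
$\la\in\Omega$, $|\la|>c_0\,\rho$ with any $c_0<1$. Colour the edges of the
$3$-regular tree so that each of the colours $1,2,3$ occurs at each vertex. Let $p^*$
give these colours the probabilities $1-2\ep$, $\ep$, $\ep$. Delete one edge of colour
$2$, let $o$ be one of its endpoints, and let $T$ be the component of $o$. The
$p^*$-walk is transient, and the two components are symmetric. Hence the probability
$h(x)$ that the walk started at $x\in T$ never leaves $T$ is positive. The matrix
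$p(x,y)=p^*(x,y)h(y)/h(x)$ is stochastic on $T$, and $a_y=p^*(y^-,y)^2$.

Let $\xi$ be the ray with colours $3,2,3,2,\dots$ The branches $T_{\xi_r}$, $r\ge0$,
with their edge weights $a_y$, are all isomorphic. The probability of a closed path is
a product of these weights, so that $\zeta_{\xi_r}=\zeta_o$ for all $r$. Applying
\eqref{eq:rec} twice and using \eqref{eq:zeta}, we find that $1/\zeta_o(z)\to z-1/z$ as
$\ep\to0$, locally uniformly off $[-1,1]$. The derivative of the limit has a simple
zero at $\im$. By Hurwitz' theorem, $\zeta_o'(\la_\ep)=0$ for some $\la_\ep\to\im$.
Since $\rho\le1$, we have $|\la_\ep|>c_0\,\rho$ for small $\ep$.

By \eqref{eq:k}, each $k_j(\xi_r|z)$ is a constant times a power of $\zeta_o(z)$. Hence
at $\la_\ep$ the first derivative of $K(\xi_r,\cdot\,|z)$ vanishes identically, for
every $r$. All transforms with respect to that kernel are zero along $\xi$, and no
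normalisation recovers $g(\xi)$ from them.
\end{exa}

We turn to uniqueness. In \cite{SW}, the lack of a maximum principle for complex $\la$
is overcome by averaging over spheres. On a general tree this does not preserve
$\la$-harmonicity. We use instead that $\beta$ takes its values in a half plane. For
$v:T\to\C$ and an integer $t\ge0$, let $v[t]$ be the function $\xi\mapsto v(\xi_t)$ on
$\partial T$. We write $\|\cdot\|$ for the norm of $L^2(\partial T,\mm)$, and $\Ex_t$
for the conditional expectation given $\xi_t$.

\begin{theorem}\label{thm:Liou}
Let $\la\in\Omega$ and $n\ge0$, and let $f$ be $\la$-polyharmonic of any order. If
$\|(f/\Phi)[t]\|=o(t^n)$ as $t\to\infty$, then $(\la I-P)^nf=0$.
\end{theorem}

\begin{proof}
Put $f_k=(\la I-P)^kf$, $u_k=f_k/\Phi$ and $Y_k=Df_k$. Identity \eqref{eq:D3} says that
$Y_k[j]-\Ex_jY_k[j+1]=\beta[j]\,u_{k+1}[j]$. Hence, for $i\ge t$,
\begin{equation}\label{eq:drift}
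Y_k[t]-\Ex_tY_k[i]=\sum_{j=t}^{i-1}\Ex_t\bigl(\beta[j]\,u_{k+1}[j]\bigr).
\end{equation}
By \eqref{eq:D2}, \eqref{eq:D3} and $|\beta|\ge c$, induction on $k$ shows that
$\|u_k[t]\|$ and $\|Y_k[t]\|$ grow at most polynomially in $t$. So for $A\ge1$ the
maximum
$$
N_k=N_k(A)=\max_{t\ge0}\,2^{-t/A}\,\|Y_k[t]\|
$$
exists. By \eqref{eq:D1} and \eqref{eq:c}, $\|u_k[t]\|\le C\,2^{t/A}N_k$. We claim that
for each $k\ge1$ there is $C_k$ with
\begin{equation}\label{eq:gain}
N_k(A)\le C_k\,N_{k-1}(A)/A\qquad\text{for all sufficiently large }A .
\end{equation}

This is trivial for large $k$, when $f_k=0$. We assume it for $k+1$ and prove it for
$k$. The constants $C$ may now depend on $C_{k+1}$, but not on $A$, $s$ or $t$. Choose
$t$ where the maximum $N_k$ is attained, and put $Z=Y_k[t]$, so that
$\|Z\|=2^{t/A}N_k$. Let $s$ be an integer with $1\le s\le A$, and let $t\le i\le t+s$.
By \eqref{eq:drift} and the induction hypothesis,
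$$
\|Z-\Ex_tY_k[i]\|\le C\,s\,2^{t/A}N_{k+1}\le C\,(s/A)\,\|Z\| .
$$
By the choice of $t$, $\|Y_k[i]\|^2\le4^{s/A}\|Z\|^2\le(1+3s/A)\|Z\|^2$. Since $Z$
depends only on $\xi_t$,
$$
\|Y_k[i]-Z\|^2=\|Y_k[i]\|^2-\|Z\|^2+2\,\Re\langle Z-\Ex_tY_k[i],Z\rangle
\le C\,(s/A)\,\|Z\|^2 .
$$
For $j<t$, the choice of $t$ gives $\|Y_k[j]-Z\|\le2\|Z\|$. Therefore \eqref{eq:D1} and
\eqref{eq:c} yield
\begin{equation}\label{eq:close}
\|u_k[i]-Z\|\le C\sum_{j=0}^i\theta^{i-j}\,\|Y_k[j]-Z\|
\le C\bigl(\sqrt{s/A}+\theta^{i-t}\bigr)\|Z\| .
\end{equation}
Now we write \eqref{eq:drift} for $k-1$ in the form
$$
Z\sum_{i=t}^{t+s-1}\Ex_t\beta[i]
=Y_{k-1}[t]-\Ex_tY_{k-1}[t+s]-\sum_{i=t}^{t+s-1}\Ex_t\bigl(\beta[i]\,(u_k[i]-Z)\bigr).
$$
As $\Re(\omega\beta)\ge c$, the left hand side has modulus at least $c\,s\,|Z|$ at
every point. We take norms, use \eqref{eq:close} and divide by $2^{t/A}$:
$$
c\,s\,N_k\le3\,N_{k-1}+C\bigl(s\sqrt{s/A}+1\bigr)N_k .
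$$
Fix $\delta\in(0,1]$ with $C\sqrt\delta\le c/4$, and take $s=\lfloor\delta A\rfloor$.
For large $A$ we have $s\ge\delta A/2$ and $C\le cs/4$. Then $c\,s\,N_k\le6\,N_{k-1}$,
which proves \eqref{eq:gain}.

Let $n\ge1$. By hypothesis and \eqref{eq:D2}, for each $\ep>0$ there is $C_\ep$ with
$\|Y_0[t]\|\le\ep\,t^n+C_\ep$. Hence $N_0(A)=o(A^n)$ as $A\to\infty$, and
$N_n(A)\to0$ by \eqref{eq:gain}. Since $\|Y_n[t]\|\le2^{t/A}N_n(A)$ for each $t$, and
all $\mm_x$ are positive, we get $Y_n=0$. Thus $f_n=0$.

If $n=0$, the case $n=1$ shows that $f_1=0$. By \eqref{eq:drift},
$Y_0[t]=\Ex_tY_0[i]$ for all $i\ge t$. As $\|Y_0[i]\|\to0$, we get $Y_0=0$ and $f=0$.
\end{proof}

\begin{cor}\label{cor:unique}
Let $g\in\mathcal C(\partial T)$ and $n\ge0$. A $\la$-polyharmonic function $f$, of any
order, satisfies
$$
\lim_{x\to\xi}f(x)/\Phi_n(x)=g(\xi)\qquad\text{for every }\xi\in\partial T
$$
if and only if $f=\Pi_ng+v$, where $(\la I-P)^nv=0$ and $v(x)/\Phi_n(x)\to0$ as
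$|x|\to\infty$. In that case $(\la I-P)^nf=\Pi_0g$. In particular, for $n=0$ the only
such function is $\Pi_0g$.
\end{cor}

\begin{proof}
Sufficiency is Theorem~\ref{thm:Dir}. Conversely, let $v=f-\Pi_ng$. Then $v/\Phi_n$
tends to $0$ at every boundary point. By compactness of $\wh T$, it tends to $0$
uniformly as $|x|\to\infty$. By \eqref{eq:size} and Theorem~\ref{thm:Liou},
$(\la I-P)^nv=0$. Now use \eqref{eq:down}.
\end{proof}

The Riquier problem of \cite{SW} asks for a sum of functions $f_k$ of order $k+1$ such
that $(\la I-P)^kf_k/\Phi$ has given continuous boundary values $g_k$. By
\eqref{eq:down} and Theorem~\ref{thm:Dir}, it is solved by $f_k=\Pi_kg_k$ for all our
trees and all $\la\in\Omega$. Its solution is not unique, since terms of lower order go
unnoticed. The following version keeps track of them.

\begin{dfn}\label{def:Riq}
Let $g_0,\dots,g_n$ be complex functions on $\partial T$. A solution of the
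\emph{asymptotic Riquier problem} with these data is a $\la$-polyharmonic function $f$,
of any order, such that
\begin{equation}\label{eq:Riq}
\lim_{r\to\infty}\;\sup_{\xi\in\partial T}\;\frac1{|\Phi(\xi_r)|}\,
\Bigl|f(\xi_r)-\sum_{k=0}^ng_k(\xi)\,\Phi_k(\xi_r)\Bigr|=0 .
\end{equation}
\end{dfn}

We write $\osc_r(g)=\sup\{|g(\xi)-g(\xi')|:\xi_r=\xi'_r\}$.

\begin{theorem}\label{thm:Riq}
In case {\rm(II)}, the asymptotic Riquier problem has a solution if and only if
\begin{equation}\label{eq:osc}
\lim_{r\to\infty}r^k\osc_r(g_k)=0\qquad\text{for }k=0,\dots,n .
\end{equation}
The solution is then unique, and it is $f=\sum_{k=0}^n\Pi_kg_k$.
\end{theorem}

\begin{proof}
The difference of two solutions vanishes by Theorem~\ref{thm:Liou} with $n=0$.

Assume \eqref{eq:osc}. Then each $g_k$ is continuous, hence bounded. By \eqref{eq:cn}
and \eqref{eq:cnbound},
$$
\frac{|\Pi_kg_k(\xi_r)-g_k(\xi)\,\Phi_k(\xi_r)|}{|\Phi(\xi_r)|}
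\le C\,(r+1)^k\sum_{j=0}^r\theta^{r-j}\osc_j(g_k).
$$
The terms with $j\le r/2$ contribute $O(r^k\theta^{r/2})$, and the others contribute
$o(1)$ by \eqref{eq:osc}. So $\sum_k\Pi_kg_k$ is a solution.

Conversely, suppose that there is a solution. Let $\xi_r=\xi'_r$, and put
$$
v_k=r^k\bigl(g_k(\xi)-g_k(\xi')\bigr),\qquad
j_i=\Bigl\lceil\frac{(i+1)\,r}{n+1}\Bigr\rceil,\qquad z_i=-\frac{L(\xi_{j_i})}r
$$
for $0\le i,k\le n$. The vertices $\xi_{j_i}$ lie on both rays. Subtracting the two
expansions \eqref{eq:Riq} at these vertices and using \eqref{eq:asy}, we get
$$
\sum_{k=0}^n\Bigl(\frac{z_i^k}{k!}+O(1/r)\Bigr)v_k=o(1),\qquad i=0,\dots,n,
$$
as $r\to\infty$, uniformly in $\xi$ and $\xi'$. By \eqref{eq:L}, the $z_i$ are bounded,
and for large $r$ their mutual distances are at least $c/(2n+2)$. By Vandermonde's
formula, the matrix of this linear system has a uniformly bounded inverse for large
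$r$. Hence $v_k\to0$ uniformly, which is \eqref{eq:osc}.
\end{proof}

\end{document}
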